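\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lloc}{L^1_{\mathrm{loc}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Pointwise equilibrium, critical measures, and trajectories of quadratic differentials}
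\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'{\i}nez-Finkelshtein and Rakhmanov proved that a critical measure of the logarithmic energy, in the field of finitely many fixed charges, lives on trajectories of a rational quadratic differential. We derive this conclusion from the continuous form of Stieltjes' equations alone. It suffices that a positive measure has no atoms and that the principal value of the force vanishes at each point of its support other than the fixed points. Nothing is assumed about its energy, its density, the geometry of its support, or the integrability of its maximal Cauchy transform. The result holds for all harmonic fields and all closed sets of fixed points, and it extends to a class of signed measures containing all the critical ones.

It follows that a positive reflectionless measure is $\cA$-critical exactly when $\cA$ contains every point where its maximal Cauchy transform is infinite. We show that $\cA$ cannot always be taken polar, contrary to a conjecture of the same authors, even if the Cauchy transform vanishes at all but countably many points of the support.
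\end{abstract}

\tableofcontents

\section{Stieltjes' equilibrium equations}

Our starting point is a system of equations that goes back to Stieltjes \cite{St}. Fix distinct points $\cA=\{a_0,\dots,a_p\}\subset\C$ and numbers $\rho_0,\dots,\rho_p\in\C$, and consider the external field
\begin{equation}\label{charges}
\varphi=\Re\Phi,\qquad \Phi'(z)=-\sum_{j=0}^p\frac{\rho_j}{2(z-a_j)}.
\end{equation}
Unit charges at distinct points $\zeta_1,\dots,\zeta_n\in\C\setminus\cA$ are in equilibrium when no force acts on any of them:
\begin{equation}\label{discrete}
\sum_{j\ne k}\frac1{\zeta_j-\zeta_k}+\Phi'(\zeta_k)=0,\qquad k=1,\dots,n.
\end{equation}
The solutions are the zero sets of Heine--Stieltjes polynomials. They are also the critical points of the discrete energy, and the equivalence of the two descriptions is just the chain rule.

For a finite measure $\mu$ put
\[
C_r^\mu(z)=\int_{|x-z|>r}\frac{d\mu(x)}{x-z},\qquad
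C^\mu(z)=\lim_{r\to0}C^\mu_r(z),\qquad
C_*^\mu(z)=\sup_{r>0}|C_r^\mu(z)|.
\]
An equation involving $C^\mu(z)$ always includes the assertion that the limit exists. The literal analogue of \eqref{discrete} for a measure without atoms is
\begin{equation}\label{balance}
C^\mu(z)+\Phi'(z)=0\qquad\text{for every } z\in\supp(\mu)\setminus\cA .
\end{equation}

Mart\'{\i}nez-Finkelshtein and Rakhmanov \cite{MFR} built the continuous theory on the other description. They call $\mu$ critical if its energy is stationary under the deformations of the plane that fix $\cA$. Their main theorem \cite[Theorem 5.1 and Lemma 5.2]{MFR} states that $(C^\mu+\Phi')^2$ then coincides almost everywhere with a rational function $R$, and that $\mu$ lives on trajectories of $-R\,dz^2$, finitely many if the $\rho_j$ are real. Equation \eqref{balance} is a consequence \cite[Lemma 5.10]{MFR}. The theorem has since been extended to polynomial fields \cite{KS}, semiclassical fields \cite{AS}, vector energies \cite{MFS} and compact Riemann surfaces \cite{BGK}. All these results start from the variational condition.

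The passage from \eqref{balance} to the variational condition is no longer formal. One has to integrate $C^\mu_r$ against $\mu$ and let $r\to0$, and pointwise convergence provides no majorant. In \cite[Section 5.2]{MFR} this direction is discussed for measures already known to be absolutely continuous on finitely many analytic arcs. Tolsa and Verdera \cite{TV} treated measures of linear growth and finite Menger curvature. The closest result we know is due to Melnikov, Poltoratski and Volberg \cite[Theorem 2.2]{MPV}, who proved the quadratic identity behind the main theorem of \cite{MFR} when $C_*^\mu\in L^1(|\mu|)$. They also showed that weak $L^1$ is not enough.

The purpose of this paper is to prove that for positive measures no quantitative hypothesis is needed. \emph{A finite positive measure without atoms satisfies \eqref{balance} if and only if it is critical.} In particular, every such solution of \eqref{balance} with compact support lives on finitely many analytic arcs, for arbitrary complex $\rho_j$. Our main result, Theorem~\ref{main}, also covers signed measures, under a side condition that holds for all positive measures and for all critical ones.

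Sections \ref{sec:critical} and \ref{sec:qd} collect the facts on Cauchy transforms and quadratic differentials that we need. The main theorem is stated and proved in Section~\ref{sec:main}. In Section~\ref{sec:refl} we turn to the conjecture \cite[Conjecture 5.13]{MFR} that every positive reflectionless measure of finite energy is $\cA$-critical for some polar set $\cA$. We identify the smallest possible $\cA$, and we show that a countable set of exceptions in \eqref{balance} can force it to have positive length.

\section{Critical measures and Cauchy transforms}\label{sec:critical}

Unless stated otherwise, measures are real, finite Borel measures on $\C$. We write $\mu^\pm$ for the positive and negative parts, and $\|\mu\|=|\mu|(\C)$. A measure is \emph{continuous} if it has no atoms. We denote by $m_2$ the plane Lebesgue measure, by $B(x,r)$ the open disc, and by $\av{F}_{x,r}$ the $m_2$-mean of $F$ over $B(x,r)$. A \emph{test function} is a complex Lipschitz function with compact support. The letter $c$ stands for absolute constants.

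\subsection{Continuous critical measures}

For a continuous measure $\mu$ and a Lipschitz function $h$ let
\[
\cD_\mu(h)=\iint\frac{h(x)-h(y)}{x-y}\,d\mu(x)\,d\mu(y).
\]
By dominated convergence, $\cD_\mu(h_n)\to\cD_\mu(h)$ if $h_n\to h$ pointwise with bounded Lipschitz constants. So it never matters whether we use smooth or Lipschitz test functions.

\begin{definition}
Let $\cA\subset\C$ be closed, and let $\varphi$ be a real $C^1$ function in $\Omega=\C\setminus\cA$. It may be multivalued, provided that $f=2\partial\varphi$ is single-valued. A continuous measure $\mu$ is \emph{$(\cA,\varphi)$-critical} if
\begin{equation}\label{critical}
\cD_\mu(h)=2\int fh\,d\mu\qquad\text{for all test functions $h$ supported in }\Omega.
\end{equation}
For $\varphi\equiv0$ we say that $\mu$ is \emph{$\cA$-critical}.
\end{definition}

If $\varphi=\Re\Phi$, then $f=\Phi'$. For compactly supported measures of finite energy, \eqref{critical} says that the first variation of the weighted energy under $z\mapsto z+th(z)$ is zero \cite[Lemma 3.7]{MFR}. In \cite{MFR} the function $h$ is only required to vanish on $\cA$. For the fields \eqref{charges} and for $\varphi\equiv0$ this gives the same notion: cutting off a Lipschitz function that vanishes on $\cA$ in the $\delta$-neighborhood of $\cA$ keeps its Lipschitz constant bounded as $\delta\to0$.

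\subsection{Mean values of the Cauchy transform}

The integral defining $C^\mu$ converges absolutely $m_2$-a.e., $C^\mu\in\Lloc(\C)$, and $\bar\partial C^\mu=-\pi\mu$. For almost every $r$, the mean of $C^\mu$ over the circle $|z-x|=r$ equals $C^\mu_r(x)$, which is a right-continuous function of $r$. Hence
\begin{equation}\label{discmean}
\av{C^\mu}_{x,r}=\frac2{r^2}\int_0^rC^\mu_s(x)\,s\,ds=\int\frac{\overline{t-x}}{\max(|t-x|,r)^2}\,d\mu(t).
\end{equation}
These means are continuous in $x$, are bounded by $C_*^\mu(x)$, and tend to $C^\mu(x)$ when the principal value exists. Integrating the corresponding estimates for a point mass, we get
\begin{equation}\label{osc}
\av{|C^\mu|}_{x,r}\le c\int\frac{d|\mu|(t)}{r+|t-x|},\qquad
\big\langle|C^\mu-\av{C^\mu}_{x,r}|\big\rangle_{x,r}\le c\int\frac{r\,d|\mu|(t)}{r^2+|t-x|^2}.
\end{equation}
The first estimate, applied to $\mu-\mu(\{a\})\delta_a$, shows that
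\begin{equation}\label{zoom}
s\,C^\mu(a+sz)\longrightarrow-\frac{\mu(\{a\})}{z}\qquad\text{in }\Lloc(\C)\text{ as }s\to0+.
\end{equation}

We shall also use the regularized transform
\[
K_\eps\mu(y)=\int\frac{\overline{x-y}}{|x-y|^2+\eps^2}\,d\mu(x).
\]
With $\psi(z)=\pi^{-1}(1+|z|^2)^{-2}$, integration over circles gives
\begin{equation}\label{Kmean}
K_\eps\mu(y)=\int C^\mu(y+\eps z)\,\psi(z)\,dm_2(z)=\int_0^\infty\av{C^\mu}_{y,\eps r}\,\frac{4r^3\,dr}{(1+r^2)^3}.
\end{equation}
Both weights have total mass one. Thus $K_\eps\mu(y)$ tends to $\lim_{r\to0}\av{C^\mu}_{y,r}$ whenever this limit exists. Since the kernel is odd, for continuous $\mu$ and a test function $h$ we have
\begin{equation}\label{Klimit}
\lim_{\eps\to0}\int h\,K_\eps\mu\,d\mu=-\tfrac12\cD_\mu(h).
\end{equation}

\subsection{Fields and forces}

By a \emph{field} in an open set $G$ we mean a function $F\in\Lloc(G)$ whose \emph{charge} $\mu=-\bar\partial F/\pi$ is a real, locally finite measure in $G$. If $\chi\in C_c^\infty(G)$ and $0\le\chi\le1$, then
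\begin{equation}\label{split}
F=C^{\chi\mu}+g,\qquad g\text{ holomorphic in the interior of }\{\chi=1\}.
\end{equation}
When $\mu$ is continuous, we define the \emph{force} $T_F$, a distribution in $G$, by
\[
T_F(h)=-\tfrac12\cD_{\chi\mu}(h)+\int gh\,d\mu,\qquad \chi=1\text{ near }\supp h.
\]
Formally $T_F=F\mu$. The definition does not depend on $\chi$, because $\cD_{\chi\mu+\sigma}(h)=\cD_{\chi\mu}(h)-2\int hC^\sigma d\mu$ for every continuous $\sigma$ supported away from $\supp h$. Condition \eqref{critical} reads $T_{C^\mu}=-f\mu$ in $\Omega$. For holomorphic $f$ it reads $T_{C^\mu+f}=0$.

\begin{lemma}\label{compact}
A sequence of fields $F_k$ with positive charges $\mu_k$ that is bounded in $\Lloc$ has a subsequence converging in $\Lloc$. If $F_k\to F$ in $\Lloc$, then $F$ is a field, $\mu_k$ converges vaguely to its charge, and for fixed $\chi$ the holomorphic terms in \eqref{split} converge locally uniformly.
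\end{lemma}

\begin{proof}
The identity $\pi\int\chi\,d\mu_k=\int F_k\,\bar\partial\chi\,dm_2$ bounds the charges locally and identifies their limit. The map $t\mapsto1/(t-\cdot)$ is continuous from $\C$ to $\Lloc$, so weak-* convergence of $\chi\mu_k$ implies $\Lloc$ convergence of $C^{\chi\mu_k}$. Montel's theorem applies to the holomorphic terms.
\end{proof}

We say that $F^2$ is holomorphic if it agrees $m_2$-a.e.\ with a holomorphic function. In that case $|F|$ is subharmonic.

\begin{lemma}\label{quadratic}
A field $F$ with continuous charge satisfies $T_F=0$ if and only if $F^2$ is holomorphic.
\end{lemma}

\begin{remark}
The direct implication is a local form of \cite[Lemma 5.2]{MFR}; compare \cite{TV,MPV}. The converse is stated without proof in \cite[Remark 5.4]{MFR}.
\end{remark}

\begin{proof}
Both conditions are local. Take a disc $D$ with closure in $G$ and a test function $\zeta$ in $G$ equal to $1$ near $\overline D$. Write $F=C^\sigma+g$, where $\sigma=\chi\mu$ and $\chi=1$ near $\supp\zeta$.

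Suppose that $T_F=0$. For almost every $z\in D$ we have $\int|x-z|^{-1}d|\sigma|(x)<\infty$. Fix such a $z$ and put $k_r(x)=\overline{(x-z)}/(|x-z|^2+r^2)$. The distance formula for inversion in $\R^3$, applied to $(x-z,r)$ and $(y-z,r)$, gives
\[
|k_r(x)-k_r(y)|\le\frac{|x-y|}{|x-z|\,|y-z|}.
\]
Hence $\cD_\sigma(k_r)\to-C^\sigma(z)^2$ as $r\to0$. Passing to the limit in $T_F(k_r-(1-\zeta)k_r)=0$, we obtain
\[
F(z)^2=g(z)^2-\cD_\sigma\Big(\frac{1-\zeta}{\cdot-z}\Big)-2\int\frac{g(x)\zeta(x)-g(z)}{x-z}\,d\sigma(x).
\]
The right-hand side is holomorphic in $D$.

Conversely, if $F^2$ is holomorphic, then $F$ is locally bounded. Let $F_\eps=C^{\sigma_\eps}+g$ be its convolution with a smooth, radial, compactly supported approximate identity. For $h\in C_c^\infty(D)$,
\[
-\tfrac12\cD_{\sigma_\eps}(h)+\int gh\,d\sigma_\eps=\int hF_\eps\,d\sigma_\eps=\frac1{2\pi}\int F_\eps^2\,\bar\partial h\,dm_2\longrightarrow0.
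\]
The left-hand side tends to $T_F(h)$, since the kernel of $\cD$ is bounded, and continuous off the diagonal.
\end{proof}

\section{Quadratic differentials: the local picture}\label{sec:qd}

The trajectories of $\varpi=-R(z)\,dz^2$ are the maximal curves on which $\Re\int\sqrt R\,dz$ is constant. Their length is measured by $|\sqrt R\,dz|$. A trajectory is \emph{critical} if both of its ends are zeros or simple poles of $R$. We use two normal forms \cite[\S6]{Str}. In a suitable local coordinate $w$, we have $R\,dz^2=w^n\,dw^2$ near a point where $R$ has order $n\ge-1$, and $R\,dz^2=m^2w^{-2}dw^2$ near a double pole with leading coefficient $m^2$.

The first part of the next lemma is essentially \cite[Lemma 5.5]{MFR}, which rests on an argument of Bergkvist and Rullg{\aa}rd \cite{BR}.

\begin{lemma}\label{structure}
Let $F$ be a field with charge $\mu$, and let $F^2=R$ be meromorphic with at most simple poles.
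\begin{enumerate}
\item[(a)] Near each of its points, $\supp(\mu)$ consists of finitely many arcs of trajectories of $\varpi$ issuing from that point. On these arcs $d|\mu|=\pi^{-1}|\sqrt R\,dz|$.
\item[(b)] If $x\in\supp(\mu)$ is not a pole, then the mean of $F$ over $|z-x|=r$ tends to $0$ with $r$.
\item[(c)] If $x$ is a pole, then $|\av F_{x,r}|\to\infty$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is no charge where $R\equiv0$. Near a point with $R\ne0,\infty$ use the coordinate $\xi=\xi_1+i\xi_2=\int\sqrt R\,dz$, and write $F=\tau\sqrt R$ with $\tau=\pm1$. Since $\mu$ is real, \eqref{split} shows that $F=2\partial u$ for a real function $u$ with $\Delta u=-2\pi\mu$. Then $u_{\xi_1}-iu_{\xi_2}=\tau$. Therefore $u$ depends only on $\xi_1$, and $\tau=u'$. As $u''$ is a measure, $\tau$ has locally finitely many jumps, each of which gives a segment $\xi_1=\mathrm{const}$ with charge $\pm d\xi_2/\pi$. This proves (a) at such points. It also shows that a trajectory meeting $\supp(\mu)$ is contained in it.

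Near a zero or a simple pole use the normal form in $|w|<\delta$. Every maximal arc of trajectory in $0<|w|<\delta$ that meets $|w|<\delta/2$ reaches $|w|=\delta$. Its length is thus bounded below, and only finitely many such arcs lie in $\supp(\mu)$. Those that do not end at $w=0$ stay away from it. This proves (a).

Assertion (b) is clear if $R(x)=0$. Otherwise it holds because $F$ changes sign across an analytic arc through $x$. At a simple pole only one trajectory issues from $x$, and by (a) the function $F$ is holomorphic near $x$ off this arc. So $\sqrt r\,F(x+rz)$ tends in $\Lloc$ to a branch of $\sqrt{b/z}$, $b\neq0$, in the plane cut along a ray. This branch has nonzero mean over the unit disc, which gives (c).
\end{proof}

\begin{lemma}\label{isolated}
Let $F^2$ be holomorphic in a punctured neighborhood of $a$.
\begin{enumerate}
\item[(a)] If $sF(a+sz)\to-m/z$ in $\Lloc$ as $s\to0+$, where $m\in\C$, then $(z-a)^2F(z)^2\to m^2$ as $z\to a$.
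\item[(b)] If $F$ is a field with continuous charge in a full neighborhood of $a$, and $\av F_{a,r}$ stays bounded as $r\to0$, then $F^2$ is holomorphic at $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), subharmonicity of $|F|$ shows that the functions $s^2F(a+sz)^2$ are locally bounded in $\C\setminus\{0\}$. They therefore tend to $m^2/z^2$ uniformly on $|z|=1$. In (b), part (a) and \eqref{zoom} leave at most a simple pole, which is excluded by Lemma~\ref{structure}(c).
\end{proof}

Larger singular sets are easy to remove if the charge has bounded density on them.

\begin{lemma}\label{bounded}
Let $F$ be a field in $G$ with continuous charge $\mu$, and let $F^2$ be holomorphic off a relatively closed set $S$. Assume that $\av F_{x,r}\to0$ for $|\mu|$-a.e.\ $x\in S$. Assume also that for each $x_0\in S$ there is an $N$ with
\[
|\av F_{x,r}|\le N,\qquad|\mu|(B(x,r))\le Nr
\]
for all $x\in S\cap B(x_0,1/N)$ and $r<1/N$. Then $F^2$ is holomorphic in $G$.
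\end{lemma}

\begin{proof}
Write $F=C^\sigma+g$ near $x_0\in S$, as in \eqref{split}. By \eqref{osc} there is an $N'$ such that $\av{|F|}_{x,r}\le N'$ for $x\in S$ near $x_0$ and small $r$. In particular $|F|\le N'$ at $m_2$-almost every point of $S$ near $x_0$. If $z\notin S$ is close to $x_0$, and $x$ is a nearest point of $S$, at distance $d$, then
\[
|F(z)|\le\av{|F|}_{z,d}\le4\av{|F|}_{x,2d}\le4N'.
\]
So $F$ is bounded near $x_0$. By \eqref{Kmean}, the functions $K_\eps\sigma$ are uniformly bounded in a smaller neighborhood. There they tend to $-g$ at $|\mu|$-almost every point, by hypothesis on $S$ and by Lemma~\ref{structure}(b) off $S$. Now \eqref{Klimit} gives $T_F=0$ near $x_0$, and Lemma~\ref{quadratic} applies.
\end{proof}

\section{Measures in pointwise equilibrium}\label{sec:main}

\subsection{The main theorem}

For a measure $\mu$, denote by
\[
E(\mu)=\Big\{x\in\supp(\mu^+)\cap\supp(\mu^-):\ \limsup_{r\to0}\frac{|\mu|(B(x,r))}r=\infty\Big\}
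\]
the set where the two signs meet with infinite density. \emph{This set is empty for every positive measure.}

\begin{theorem}\label{main}
Let $\cA\subset\C$ be closed, let $\Phi'$ be holomorphic in $\Omega=\C\setminus\cA$, and put $\varphi=\Re\Phi$. For a continuous measure $\mu$ the following are equivalent.
\begin{enumerate}
\item[(i)] $C^\mu+\Phi'=0$ at every point of $\supp(\mu)\cap\Omega$, and $E(\mu)\cap\Omega$ is at most countable.
\item[(ii)] $C^\mu+\Phi'=0$ holds $|\mu|$-a.e.\ in $\Omega$, $C_*^\mu<\infty$ at every point of $\Omega$, and $E(\mu)\cap\Omega$ is at most countable.
\item[(iii)] $\mu$ is $(\cA,\varphi)$-critical.
\item[(iv)] $(C^\mu+\Phi')^2=R$ holds $m_2$-a.e.\ in $\Omega$, with $R$ holomorphic in $\Omega$.
\end{enumerate}
Under these conditions, $\supp(\mu)\cap\Omega$ is a locally finite union of arcs of trajectories of $\varpi=-R\,dz^2$, with their endpoints, and $d|\mu|=\pi^{-1}|\sqrt R\,dz|$ on these arcs.

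Suppose in addition that $\cA$ is finite, that $\varphi$ is given by \eqref{charges} with arbitrary $\rho_j\in\C$, and that $\mu\ne0$ has compact support. Then $R$ is rational,
\begin{equation}\label{Rnorm}
\lim_{z\to a_j}(z-a_j)^2R(z)=\frac{\rho_j^2}4,\qquad
\lim_{z\to\infty}z^2R(z)=\Big(\mu(\C)+\frac12\sum_{j=0}^p\rho_j\Big)^2,
\end{equation}
and $\supp(\mu)$ is the closure of a finite union of closed and critical trajectories of $\varpi$.
\end{theorem}

\begin{remark}
Theorem 5.1 of \cite{MFR} starts from (iii) in the field \eqref{charges}, and asserts finiteness for real $\rho_j$. It also states that for real $\rho_j$ all trajectories of $\varpi$ are closed or critical. By the equivalence above, this holds under (i) or (ii) as well. The substance of Theorem~\ref{main} is the implication (ii)$\Rightarrow$(iii).
\end{remark}

For positive measures this implication does not require a harmonic field. The next theorem covers every external field of class $C^1$.

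\begin{theorem}\label{general}
Let $\mu$ be a positive continuous measure, and let $f$ be a locally bounded Borel function in an open set $\Omega$. If $C^\mu+f=0$ holds $\mu$-a.e.\ in $\Omega$ and $C^\mu_*<\infty$ at every point of $\Omega$, then \eqref{critical} holds.
\end{theorem}

Baire's theorem will bound the means of $C^\mu$ on a portion of the set where \eqref{critical} fails. This leads to the following class.

\begin{definition}
A field $F$ in $G$ belongs to $\cB(G,N)$ if its charge $\mu$ is positive and continuous, and there is a relatively closed set $S\subset G$ such that
\begin{align}
|\av F_{x,r}|&\le N&&\text{if }x\in S\text{ and }\overline{B(x,r)}\subset G,\label{B1}\\
|T_F(h)|&\le N\int|h|\,d\mu&&\text{for test functions $h$ supported in }G\setminus S.\label{B2}
\end{align}
\end{definition}

A change of variables shows that if $F\in\cB(G,N)$ and $\lambda,s>0$, then
\begin{equation}\label{scaling}
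\lambda F(a+sz)\in\cB\big((G-a)/s,\ \lambda N\big),\quad\text{with charge }X\mapsto\lambda s^{-1}\mu(a+sX).
\end{equation}
No bound on the density of $\mu$ is assumed, so Lemma~\ref{bounded} is not available. Its role is taken by an a priori estimate.

\begin{proposition}\label{apriori}
Let $\mu$ be a positive continuous measure, $D$ a disc, and $w(z)=\dist(z,\C\setminus D)$. If $C^\mu\in\cB(D,N)$ for some $N$, then
\[
\sup_{\eps>0}\int w^3\,|K_\eps\mu|^2\,d\mu<\infty.
\]
\end{proposition}

The proof occupies the next two subsections. We first show that where $C^\mu$ is large on average, $\mu$ resembles a multiple of length on a line, so that $K_\eps\mu$ is small compared with the density. We then use a positive symmetrization to bound the density by $K_\eps\mu$ in $L^2(\mu)$. Together these two facts bound both quantities.

\begin{remark}
The use of Baire's theorem follows the classical pattern of the Looman--Menchoff theorem. Blow-ups with centers of symmetry were used for principal values by Mattila \cite{Ma}. Identity \eqref{curvature} below is a regularized form of Melnikov's curvature identity \cite{Me}. Tolsa \cite{To} used curvature to study the density of measures with $C_*^\mu<\infty$ almost everywhere. Theorem~\ref{counter} shows that almost everywhere hypotheses cannot give Theorem~\ref{general}.
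\end{remark}

\subsection{Limits of rescaled fields}

Call $F$ a \emph{limit field} if $F_k\to F$ in $\Lloc(\C)$ for some
\[
F_k\in\cB(B(0,R_k),N_k),\qquad R_k\to\infty,\quad N_k\to0.
\]
We write $\mu_k$ and $S_k$ for the charge and the exceptional set of $F_k$, and $\nu\ge0$ for the charge of $F$. We also introduce the closed set
\[
Z=Z(F)=\{x\in\C:\ \av F_{x,r}=0\text{ for all }r>0\}.
\]
For fixed $r$, the means $\av{F_k}_{x,r}$ converge locally uniformly in $x$. So by \eqref{B1}, each point outside $Z$ has a neighborhood that is disjoint from $S_k$ for all large $k$.

\begin{lemma}\label{limits}
Let $F$ be a limit field.
\begin{enumerate}
\item[(a)] $F^2$ is holomorphic in $\C\setminus Z$.
\item[(b)] If $F$ is holomorphic near $y$ and $F(y)\ne0$, then $\mu_k$ vanishes in a fixed neighborhood of $y$ for all large $k$.
\item[(c)] The charge $\nu$ is continuous.
\end{enumerate}
\end{lemma}

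\begin{proof}
(a) Take a point outside $Z$, which we may assume to be $0$. Write $F_k=C^{\chi\mu_k}+g_k$, where $\chi=1$ near $0$ and $\supp\chi$ is disjoint from $Z$ and from $S_k$ for large $k$. We first show that $m=\nu(\{0\})$ is zero.

Let $h(z)=z\,\zeta(z/s)$, where $0\le\zeta\le1$ is a test function equal to $1$ in $B(0,1)$ and supported in $B(0,2)$. Then $|h|\le2s$, and the Lipschitz constant $L$ of $h$ does not depend on $s$. The kernel of $\cD(h)$ equals $1$ on $B(0,s)\times B(0,s)$. For small $\delta>2s$ it follows that
\[
\Re\cD_{\chi\mu_k}(h)\ge\mu_k(B(0,s))^2-L\Big(\mu_k\big(\overline{B(0,\delta)}\big)^2-\mu_k(B(0,s))^2\Big)-\frac{2s}{\delta-2s}\|\chi\mu_k\|^2.
\]
By \eqref{B2} the left-hand side is $O(s)$, uniformly in large $k$. Letting $k\to\infty$, then $s\to0$, and then $\delta\to0$, we get $m=0$.

Thus $\chi\nu$ is continuous, and the diagonal is a null set for $\chi\nu\otimes\chi\nu$. Hence $T_{F_k}(h)\to T_F(h)$ for all test functions supported near $0$. By \eqref{B2} we have $T_F=0$ there, and Lemma~\ref{quadratic} gives (a).

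(b) Let $y=0$, and note that $0\notin Z$. Choose $\omega\in\C$ and $\rho>0$ such that near $\overline{B(0,3\rho)}$ the function $F$ is holomorphic, $\Re(\omega F)\ge2$, and there are no points of $S_k$ for large $k$. Take $\chi$ supported in $B(0,3\rho)$ and equal to $1$ near $\overline{B(0,2\rho)}$. Then $\|\chi\mu_k\|\to0$, and $g_k\to F$ uniformly on $\overline{B(0,2\rho)}$. For large $k$, \eqref{B2} therefore implies
\begin{equation}\label{degiorgi}
\int h\,d\mu_k\le\tfrac12|\omega|\,|\cD_{\chi\mu_k}(h)|
\end{equation}
for all test functions $h\ge0$ supported in $\overline{B(0,2\rho)}$.

We iterate this inequality in the manner of De Giorgi. Put $B_0=\C$, $B_j=B(0,\rho+2^{1-j}\rho)$ for $j\ge1$, and $\alpha_j=(\chi\mu_k)(B_j)$. For $j\ge1$ take $0\le h\le1$ equal to $1$ on $B_{j+1}$ and to $0$ off $B_j$, with Lipschitz constant $2^j/\rho$. The kernel of $\cD(h)$ vanishes unless one variable is in $B_j$. It is then at most $2^j/\rho$ in modulus if the other variable is in $B_{j-1}$, and at most $2^{i+1}/\rho$ if the other variable is in $B_i\setminus B_{i+1}$ with $i\le j-2$. So \eqref{degiorgi} gives
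\[
\alpha_{j+1}\le\frac{2|\omega|}\rho\,\alpha_j\sum_{i=0}^{j-1}2^i\alpha_i,\qquad j\ge1.
\]
Once $k$ is so large that $64|\omega|\alpha_0\le\rho$, induction yields $\alpha_j\le4^{1-j}\alpha_0$ for all $j$. Hence $\mu_k(B(0,\rho))=0$.

(c) Suppose that $m=\nu(\{a\})>0$. By \eqref{zoom}, $m^{-1}sF(a+sz)\to-1/z$. By \eqref{scaling} and a diagonal choice, $-1/z$ is a limit field. We may therefore assume that $F=-1/z$.

Let $\sigma_k$ be the restriction of $\mu_k$ to $B(0,2)$. By (b), its support shrinks to $\{0\}$. Consequently $\|\sigma_k\|\to1$, and $F_k-C^{\sigma_k}\to0$ uniformly in $B(0,1)$. The diameter $d_k$ of $\supp(\sigma_k)$ tends to zero, and it is positive because $\sigma_k$ is continuous. Pick $b_k\in\supp(\sigma_k)$ and consider the fields
\[
d_kF_k(b_k+d_kz),\qquad|z|<1/(2d_k).
\]
Their charges $\widetilde\sigma_k$ have supports of diameter exactly $1$, contained in $\overline{B(0,1)}$. Along a subsequence, $\widetilde\sigma_k$ tends to a probability measure $\sigma$, and the fields tend to $C^\sigma$. So $C^\sigma$ is a limit field.

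Formula \eqref{discmean} with large $r$ shows that $Z(C^\sigma)$ can contain only the center of mass $b$ of $\sigma$. By (a), $(C^\sigma)^2$ is holomorphic off $b$. By \eqref{zoom} and Lemma~\ref{isolated}(a), the function $(z-b)^2C^\sigma(z)^2$ is entire, with value $\sigma(\{b\})^2$ at $b$. It tends to $1$ at infinity, so $\sigma=\delta_b$. But then (b) forces the supports of $\widetilde\sigma_k$ to shrink to $\{b\}$, which contradicts their diameter being $1$.
\end{proof}

\begin{lemma}\label{liouville}
Let $F$ be a limit field with $\av{|F|}_{0,r}=O(r^{1/4})$ as $r\to\infty$. Then $F^2$ is constant. If in addition $0\in\supp(\mu_k)$ for all $k$, then $F$ is odd, and $\nu$ is $|F|/\pi$ times the length measure on a line through $0$.
\end{lemma}

\begin{proof}
Let $Z'$ be the set of accumulation points of $Z$. By Lemmas \ref{limits} and \ref{isolated}(b), $F^2$ is holomorphic off $Z'$. We claim that $\nu$ has locally bounded density on $Z'$.

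Let $G_t(z)=(\pi t)^{-1}e^{-|z|^2/t}$, so that $\partial_tG_t=\partial\bar\partial G_t$, and put $v_t=\nu*G_t$. Both $F$ and $\nu$ have polynomial growth, so all convolutions below converge. For $x\in Z$ we have $(F*G_t)(x)=0$ for every $t$. Differentiating in $t$ gives $\partial v_t(x)=0$. Since $v_t$ is real, $\nabla v_t=0$ on $Z$.

Let $x\in Z'$. Let $e$ be a limit of directions from $x$ to points of $Z$ tending to $x$, and let $n=ie$. Then $\partial_e^2v_t(x)=0$ for all $t$. As $\partial_n^2G_t\ge-2G_t/t$ and $\nu\ge0$, we obtain
\[
\partial_tv_t(x)=\tfrac14\partial_n^2v_t(x)\ge-\frac{v_t(x)}{2t}.
\]
Thus $\sqrt t\,v_t(x)$ is nondecreasing, and for $r\le1$,
\[
\nu(B(x,r))\le c\,r^2v_{r^2}(x)\le c\,r\,v_1(x).
\]
This proves the claim. By Lemma~\ref{bounded} with $S=Z'$, the function $F^2$ is entire. Since $|F(z)|\le4\av{|F|}_{0,2|z|}=O(|z|^{1/4})$, it is a constant, say $\beta^2$.

The last assertion is trivial if $\beta=0$. Otherwise the proof of Lemma~\ref{structure} gives $F=\beta\,\tau(\Re\beta z)$ with $\tau=\pm1$, and $\tau$ is nonincreasing because $\nu\ge0$. So $\tau$ has at most one jump. By Lemma~\ref{limits}(b), there is a jump at $0$.
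\end{proof}

\subsection{The a priori estimate}

Let $\mu$, $D$, $N$ and $w$ be as in Proposition~\ref{apriori}. Define
\[
M_\eps(y)=\av{|C^\mu|}_{y,\eps},\qquad
\Theta_\eps(y)=\Big(\sum_{j\ge0}2^{-j/2}M_{2^j\eps}(y)^2\Big)^{1/2},
\]
\[
P_\eps(y)=\eps^{-4}\int_{B(y,\eps)}\int_{B(y,\eps)}|x-x'|^2\,d\mu(x)\,d\mu(x').
\]
By \eqref{osc} and \eqref{Kmean},
\begin{equation}\label{trivial}
M_\eps\le\Theta_\eps\le c\|\mu\|/\eps,\qquad|K_\eps\mu|\le c\,\Theta_\eps.
\end{equation}

\begin{lemma}\label{flat}
For every $\eta>0$ there is an $L$ with the following property. If $y\in\supp(\mu)$, $\eps>0$ and $w(y)\Theta_\eps(y)>L$, then $w(y)\ge2\eps$ and
\begin{equation}\label{flatineq}
|K_\eps\mu(y)|^2\le\eta\,\Theta_\eps(y)^2,\qquad M_\eps(y)^2\le4P_\eps(y)+\eta\,\Theta_\eps(y)^2.
\end{equation}
\end{lemma}

\begin{proof}
For large $L$, the inequality $w(y)\ge2\eps$ follows from \eqref{trivial}. Suppose that \eqref{flatineq} fails at $(y_k,\eps_k)$, where $y_k\in\supp(\mu)$ and $w(y_k)\theta_k\to\infty$, with $\theta_k=\Theta_{\eps_k}(y_k)$. Then $\theta_k\to\infty$, and $w(y_k)/\eps_k\to\infty$ by \eqref{trivial}. The fields
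\[
F_k(z)=\theta_k^{-1}C^\mu(y_k+\eps_kz)
\]
belong to $\cB(B(0,w(y_k)/\eps_k),N/\theta_k)$, and their charges $\mu_k$ have $0$ in their supports. Moreover $\av{|F_k|}_{0,2^j}\le2^{j/4}$ for all $j\ge0$. By Lemma~\ref{compact}, a subsequence tends to a limit field $F$, to which Lemma~\ref{liouville} applies.

The growth bound controls the tails in \eqref{Kmean} uniformly in $k$. As $F$ is odd,
\[
\theta_k^{-1}K_{\eps_k}\mu(y_k)=\int F_k\psi\,dm_2\longrightarrow\int F\psi\,dm_2=0.
\]
Next, $\theta_k^{-1}M_{\eps_k}(y_k)$ tends to the constant $|F|$. Finally,
\[
\liminf_k\frac{P_{\eps_k}(y_k)}{\theta_k^2}\ge\frac{|F|^2}{\pi^2}\int_{-1}^1\int_{-1}^1(s-t)^2\,ds\,dt=\frac{8|F|^2}{3\pi^2}\ge\frac{|F|^2}4.
\]
So both inequalities in \eqref{flatineq} hold for large $k$ in the subsequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
For a triangle with vertices $y,x,x'$, denote the side lengths by $l_1=|x-x'|$, $l_2=|x-y|$, $l_3=|x'-y|$, and the area by $\Delta$. We have
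\[
2\Re\big((x-y)\overline{(x'-y)}\big)=l_2^2+l_3^2-l_1^2,\qquad
\sum_{\rm cyclic}l_1^2(l_2^2+l_3^2-l_1^2)=16\Delta^2,
\]
the second identity being Heron's formula. Expanding the square and averaging over the three vertices, we find for every positive measure $\sigma$ that
\begin{equation}\label{curvature}
\int|K_\eps\sigma|^2\,d\sigma=\frac16\iiint\frac{16\Delta^2+\eps^2(l_1^2+l_2^2+l_3^2)}{(l_1^2+\eps^2)(l_2^2+\eps^2)(l_3^2+\eps^2)}\,d\sigma(x)\,d\sigma(x')\,d\sigma(y).
\end{equation}
The integrand is nonnegative, and it is at least $|x-x'|^2/(20\eps^4)$ when $x,x'\in B(y,\eps)$.

Fix $\eta=10^{-5}$, take $L$ from Lemma~\ref{flat}, and put
\[
H=\{y\in\supp(\mu):w(y)\Theta_\eps(y)>L\},\qquad J(\eps)=\int w^3\Theta_\eps^2\,d\mu.
\]
Below, $C_1,C_2,\dots$ do not depend on $\eps$. Using \eqref{flatineq} on $H$ and \eqref{trivial} off $H$, we get
\begin{align}
\int w^3|K_\eps\mu|^2\,d\mu&\le\eta J(\eps)+C_1,\label{est1}\\
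\int w^3M_\eps^2\,d\mu&\le4\int_Hw^3P_\eps\,d\mu+\eta J(\eps)+C_2.\label{est2}
\end{align}

Apply \eqref{curvature} to $\sigma=w\mu$. Since $w$ is $1$-Lipschitz, $|K_\eps\sigma-wK_\eps\mu|\le\|\mu\|$. Also $w\ge w(y)/2$ on $B(y,\eps)$ for $y\in H$. Together with \eqref{est1}, this gives
\[
\int_Hw^3P_\eps\,d\mu\le480\int|K_\eps\sigma|^2\,d\sigma\le960\,\eta J(\eps)+C_3.
\]
By \eqref{est2} we conclude that $\int w^3M_\eps^2\,d\mu\le J(\eps)/10+C_4$. But
\[
J(\eps)=\int w^3M_\eps^2\,d\mu+2^{-1/2}J(2\eps),
\]
and $J(\eps)$ is finite by \eqref{trivial}. Hence $J(\eps)\le\frac45J(2\eps)+C_5$. As $J$ is bounded for $\eps\ge1$, iteration shows that it is bounded for all $\eps>0$. The proposition now follows from \eqref{est1}.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $S\subset\Omega$ be the support of the distribution $T_{C^\mu}+f\mu$, and suppose that $S\ne\emptyset$. By \eqref{discmean}, $S$ is the union of the relatively closed sets
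\[
\{x\in S:\ |\av{C^\mu}_{x,r}|\le N\text{ for all }r>0\},\qquad N=1,2,\dots
\]
By Baire's theorem, one of them contains $S\cap D$ for some disc $D$ centered on $S$ with $\overline D\subset\Omega$. Increasing $N$ so that $|f|\le N$ in $D$, we have $C^\mu\in\cB(D,N)$.

By Proposition~\ref{apriori}, the functions $K_\eps\mu$ are bounded in $L^2(\mu)$ on compact subsets of $D$. They tend to $-f$ at $\mu$-almost every point, and hence in $L^1(\mu)$ on these subsets. By \eqref{Klimit}, $T_{C^\mu}=-f\mu$ in $D$. This contradicts $S\cap D\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $F=C^\mu+\Phi'$. The equivalence of (iii) and (iv) is Lemma~\ref{quadratic}. If (iv) holds, Lemma~\ref{structure}(a) gives the stated description of $\mu$ in $\Omega$, and in particular $E(\mu)\cap\Omega=\emptyset$. The circular mean of $F$ about $x$ equals $C_r^\mu(x)+\Phi'(x)$ for almost all small $r$. So Lemma~\ref{structure}(b) and right-continuity in $r$ give (i). Condition (i) implies (ii), because $|C_r^\mu|\le\|\mu\|/r$ and $C_*^\mu$ is finite off the support.

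Assume (ii), and let $S$ be the set of points of $\Omega$ near which $F^2$ is not holomorphic. Suppose that $\mu$ has constant sign in a disc $B\subset\Omega$, and let $\sigma$ be its restriction to $B$. Theorem~\ref{general} applies in $B$ to the positive measure $\pm\sigma$ and the holomorphic function $f=\pm(\Phi'+C^{\mu-\sigma})$. By Lemma~\ref{quadratic}, $F^2$ is holomorphic in $B$. Therefore $S\subset\supp(\mu^+)\cap\supp(\mu^-)$.

It follows that $S$ is covered by the countable set $E(\mu)\cap\Omega$ and the closed sets
\[
\{x:\ |\av{C^\mu}_{x,r}|\le N\text{ and }|\mu|(B(x,r))\le Nr\text{ for all }r>0\},\qquad N=1,2,\dots
\]
By Lemma~\ref{isolated}(b), $S$ has no isolated points. If $S\ne\emptyset$, Baire's theorem therefore gives a disc $D\subset\Omega$ meeting $S$ such that $S\cap D$ lies in one of these closed sets. Then $F^2$ is holomorphic in $D$ by Lemma~\ref{bounded}, a contradiction. This proves (iv).

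Finally, consider the field \eqref{charges}. By \eqref{zoom}, $sF(a_j+sz)\to-\rho_j/(2z)$, so Lemma~\ref{isolated}(a) gives the first limit in \eqref{Rnorm}. The second follows by expanding $F$ at infinity. Hence $R$ is rational, and $R\not\equiv0$ because $\mu\ne0$.

If $\rho_j\ne0$, the trajectories near $a_j$ are the curves $\Re(\rho_j\log w)=\mathrm{const}$ in the normal coordinate $w$. For real $\rho_j$ they are circles of the same positive length. For nonreal $\rho_j$ each of them has infinite length. Since $\|\mu\|<\infty$ and $\mu(\{a_j\})=0$, in both cases $\supp(\mu)$ avoids a neighborhood of $a_j$. At all other points of the plane Lemma~\ref{structure}(a) applies. So the compact set $\supp(\mu)$ is a finite graph made of trajectories, with vertices at zeros and simple poles of $R$.
\end{proof}

\section{Reflectionless measures and exceptional sets}\label{sec:refl}

\subsection{The smallest set of fixed points}

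Following \cite{MPV}, a continuous measure is \emph{reflectionless} if $C^\mu=0$ holds $|\mu|$-a.e. The equivalence of (ii) and (iii) in Theorem~\ref{main} determines all the sets with respect to which a positive reflectionless measure is critical.

\begin{corollary}
Let $\mu$ be a positive reflectionless measure, and let $\cA$ be closed. Then $\mu$ is $\cA$-critical if and only if $\cA\supset\{z:C_*^\mu(z)=\infty\}$.
\end{corollary}

Thus the conclusion of \cite[Conjecture 5.13]{MFR} holds for $\mu$ precisely when the closure of $\{C_*^\mu=\infty\}$ is polar. Here $\cA$ has to be closed, since otherwise a countable dense subset of the support would make every measure critical for trivial reasons.

That some restriction is needed can already be seen from the harmonic measures of thick Cantor sets on the line, which are reflectionless \cite[Section 5]{MPV}. The next result shows that the conjecture fails even for measures satisfying \eqref{balance} outside a countable set. In particular, ``every point'' in Theorem~\ref{main} cannot be weakened to ``all but countably many points''.

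\begin{theorem}\label{counter}
There is a probability measure $\mu$ on $[-1,1]$, with density in $L^{3/2}$ and hence with finite energy, such that $C^\mu=0$ at all but countably many points of $\supp(\mu)$, while every closed set $\cA$ for which $\mu$ is $\cA$-critical has positive length.
\end{theorem}

\begin{proof}
Let $X\subset[-\frac12,\frac12]$ be a Cantor set of positive length, with bounded complementary intervals $(b_j-d_j,b_j+d_j)$, $j\ge1$. Put $\ell_j=4^{-j}d_j$, $I_j=[b_j-\ell_j,b_j+\ell_j]$, and
\[
q_j(z)=\Big(1-\frac{\ell_j^2}{(z-b_j)^2}\Big)^{-1/2},\qquad
F_n(z)=-\frac1{\sqrt{z^2-1}}\prod_{j=1}^nq_j(z).
\]
Here $q_j$ is holomorphic off $I_j$ with $q_j(\infty)=1$, and $\sqrt{z^2-1}\sim z$ at infinity. Across $I_j$, $j\le n$, two factors of $F_n$ change sign. On the rest of $(-1,1)$, the boundary values of $F_n$ from above and below are $i|F_n|$ and $-i|F_n|$. Hence $F_n$ is the Cauchy transform of the probability measure $\pi^{-1}|F_n|\,dx$ on $[-1,1]\setminus\bigcup_{j\le n}I_j$.

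The discs $D_j=B(b_j,d_j/2)$ are disjoint, and $|q_j-1|\le c\,16^{-j}$ outside $D_j$. Therefore, for $0\le n<m\le\infty$,
\begin{equation}\label{tail}
\Big|\prod_{j=n+1}^mq_j-1\Big|\le c\,16^{-n}+c\sum_{j>n}\mathbf 1_{D_j}|q_j-1|.
\end{equation}
Also $|q_j(z)-1|\le c\min(t^{-1/2},t^{-2})$, where $t\ell_j$ is the distance from $z$ to the nearer endpoint of $I_j$. So for every line or circle $\Gamma$,
\begin{equation}\label{linear}
\int_\Gamma|q_j-1|^s\,|dz|\le c\,\ell_j,\qquad s=1,\ \tfrac32.
\end{equation}
By \eqref{tail} with $n=0$, \eqref{linear} and dominated convergence, the densities converge in $L^{3/2}(\R)$ to the density of a probability measure $\mu$. Off $\R$ we have $C^\mu=\lim F_n$.

The function $(C^\mu)^2=(z^2-1)^{-1}\prod_jq_j^2$ is meromorphic in $\C\setminus X$. Its poles form the countable set $Y=\{\pm1\}\cup\{b_j\pm\ell_j:j\ge1\}$. By Theorem~\ref{main}, $C^\mu=0$ on $\supp(\mu)\setminus(X\cup Y)$.

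Let $x\in X$ and fix $n$. The mean of $F_n$ over $|z-x|=r$ tends to zero with $r$. Near $x$, the modulus $|F_n|$ is bounded by an absolute constant. If the circle meets $D_j$, then $r\ge d_j/2$, so $\ell_j/r\le2\cdot4^{-j}$. By \eqref{tail} and \eqref{linear}, the mean of $|C^\mu-F_n|$ over a small circle is thus at most $c\,4^{-n}$. Since $n$ is arbitrary, $C^\mu(x)=0$. We have shown that $C^\mu=0$ on $\supp(\mu)\setminus Y$.

If $\mu$ is $\cA$-critical, then $(C^\mu)^2$ is holomorphic off $\cA$, so $Y\subset\cA$. Every neighborhood of a point of $X$ contains one of the complementary intervals. Hence $X\subset\overline Y\subset\cA$.
\end{proof}

\subsection{The remaining hypotheses}

Atoms must be excluded in Theorem~\ref{main}, since $\delta_0$ satisfies (i) but not (iv) when $\cA=\emptyset$ and $\Phi'=0$. The measure must also be real.

\begin{example}
Let $\tau=-1$ in the lens $\big|\arg\frac{z-1}{z+1}\big|>\pi/3$, and $\tau=1$ outside it. Then $F=\tau/\sqrt{z^2-1}$ is the Cauchy transform of a finite, continuous, complex measure $\mu$. Its support consists of $[-1,1]$ and two circular arcs, which meet at $\pm1$ at angles $2\pi/3$. Its density is infinite only at these two points.

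Since $F$ changes sign across each arc, $C^\mu=0$ at their interior points. The mean of $F$ over $|z-1|=r$ is
\[
\frac1{2\pi\sqrt{2r}}\Big(\int_{|t|<\pi/3}e^{-it/2}\,dt-\int_{\pi/3<|t|<\pi}e^{-it/2}\,dt\Big)+O(\sqrt r)=O(\sqrt r),
\]
because both integrals equal $2$. The same holds at $-1$ by symmetry. So $C^\mu$ vanishes at every point of $\supp(\mu)$, although $F^2$ has poles at $\pm1$.
\end{example}

One case is left open. We do not know whether the countability of $E(\mu)\cap\Omega$ can be dropped from (i) and (ii) for real measures that change sign.

\end{document}
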